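\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega^{\mathrm{ext}}}
\newcommand{\dr}{\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Escobar-type bound\\ for the exterior Steklov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bundrock, Girouard, Grebenkov, Levitin and Polterovich bounded the first exterior Steklov eigenvalue of a convex domain in $\R^n$, $n\ge3$, from below by the logarithmic mean of the principal curvatures. We give a one-page proof which starts from the boundary value problem itself. It keeps their estimate along normal rays, but replaces the theory of finite-energy spaces by a single truncation of the eigenfunction. We then show that the bound is attained only by balls, as they expected, and that it holds without any smoothness assumption.
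\end{abstract}

\section{Introduction and main results}

\subsection{Statement of the problem}

Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded convex domain and $\Oe:=\R^n\setminus\overline\Omega$. We write $N$ for the unit normal on $\partial\Omega$ pointing out of $\Omega$. Following \cite[Definition 1.2]{BGGLP}, we call $\sigma\in\R$ an \emph{exterior Steklov eigenvalue} if the problem
\begin{equation}\label{ES}\tag{ES}
\begin{cases}
\Delta u=0&\text{in }\Oe,\\
-\partial_Nu=\sigma u&\text{on }\partial\Omega,\\
u(x)=O(|x|^{2-n})&\text{as }|x|\to\infty
\end{cases}
\end{equation}
has a nonzero real solution of class $H^1$ on every bounded open subset of $\Oe$. As usual, the first two lines of \eqref{ES} mean that
\begin{equation}\label{weak}
\int_{\Oe}\langle\nabla u,\nabla v\rangle\,\dr x=\sigma\int_{\partial\Omega}uv\,\dr S
\qquad\text{for all }v\in H^1(\Oe)\text{ with bounded support}.
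\end{equation}
The smallest eigenvalue is denoted by $\sigma_1(\Oe)$. We shall estimate an arbitrary eigenvalue, so no spectral theory enters the argument.

\subsection{Escobar-type lower bounds for the first eigenvalue}

The \emph{logarithmic mean} \cite{Pit} of $k\ge2$ distinct positive numbers is given by
\begin{equation}\label{LM}
\frac1{(k-1)L(\alpha_1,\dots,\alpha_k)}=\sum_{j=1}^kb_j\log\alpha_j,
\qquad b_j:=\frac{\alpha_j^{k-2}}{\prod_{i\ne j}(\alpha_j-\alpha_i)},
\end{equation}
and is extended to $[0,\infty)^k$ by continuity. If $\partial\Omega\in C^{1,1}$, then $N$ is Lipschitz, and so it is differentiable almost everywhere. The eigenvalues $\kappa_1(s),\dots,\kappa_{n-1}(s)\ge0$ of its differential are the principal curvatures. Set
\[
\beta:=(n-2)\inf_{s}L\bigl(\kappa_1(s),\dots,\kappa_{n-1}(s)\bigr),
\]
where $s$ runs over the boundary points at which they exist. Our main purpose is to give a simpler proof of the following result.

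\begin{theorem}[{\cite[Theorem 1.11]{BGGLP}}]\label{thm:main}
For every bounded convex domain $\Omega\subset\R^n$, $n\ge3$, with $C^{1,1}$ boundary,
\[
\sigma_1(\Oe)\ge\beta .
\]
\end{theorem}

The proof also leads to the equality case, which was left open in \cite{BGGLP}.

\begin{theorem}\label{thm:equality}
In Theorem \ref{thm:main}, $\sigma_1(\Oe)=\beta$ if and only if $\Omega$ is a ball.
\end{theorem}

The two consequences of Theorem \ref{thm:main} drawn in \cite{BGGLP} then take a few lines each.

\begin{corollary}[{\cite[Corollary 1.12]{BGGLP}}]\label{cor:geom}
Under the same assumptions,
\[
\sigma_1(\Oe)\ge(n-2)\inf_s\bigl(\kappa_1(s)\cdots\kappa_{n-1}(s)\bigr)^{1/(n-1)},
\]
and balls are the only domains for which equality holds.
\end{corollary}

\begin{corollary}[{\cite[Theorem 1.18]{BGGLP}}]\label{cor:unbounded}
For each $n\ge3$, the eigenvalue $\sigma_1(\Oe)$ is unbounded on the class of smooth bounded convex domains of a given volume.
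\end{corollary}

\subsection{Earlier approaches}

The proof in \cite[\S6.2]{BGGLP} has four stages.
\begin{enumerate}
\item[(i)] Problem \eqref{ES} is identified with a variational problem in a space $E^1(\Oe)$ of finite-energy functions. This uses the solvability and spectral theory of \cite{AtE,AH} and a decay estimate from \cite{Xiong}.
\item[(ii)] Elements of $E^1(\Oe)$ are approximated by functions of bounded support.
\item[(iii)] The Dirichlet integral is written in global, locally bi-Lipschitz normal coordinates, following Kova\v{r}\'{\i}k and Pankrashkin \cite{KP}.
\item[(iv)] On each normal ray, a minimiser of a weighted problem is obtained by compactness and computed from its Euler--Lagrange equation.
\end{enumerate}
Niu and Wang \cite{NW} go through the same stages in their extension to the $p$-Laplacian. Stage (iv) is already known to admit a shortcut. The Cauchy--Schwarz inequality on a ray is used at the end of the proof in \cite{BGGLP} to treat degenerate curvatures, and Jin \cite[Theorem 4.1]{Jin} bases a lower bound for the $p$-capacity of smooth strictly convex domains on its H\"older version.

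We use this estimate on a ray too, as well as the partial fraction expansion from \cite{BGGLP}, and we claim no novelty for either. The simplification lies in removing the theory around them. Since an eigenfunction $u$ tends to zero, its truncation $\operatorname{sgn}(u)(|u|-\eps)_+$ has bounded support. It can therefore be inserted both in \eqref{weak} and in the estimate on rays. This device, a standard one in the weak maximum principle, replaces stages (i) and (ii) entirely. From stage (iii) we need only the Jacobian and the fact that distinct normal rays do not meet. Surjectivity and bi-Lipschitz bounds play no role, which is why the smoothness assumption can be dropped (Remark \ref{rem:nonsmooth}).

\subsection{Outline of the paper}

The complete proof of Theorem \ref{thm:main} is in \S\ref{sec:proof}. Its only external inputs are the area formula \cite[\S3.3]{EG} and textbook properties of $H^1$: density of smooth functions, continuity of the trace, and the chain rule. Theorem \ref{thm:equality} and the corollaries are proved in \S\ref{sec:further}.

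\section{Proof of the lower bound}\label{sec:proof}

We first write the logarithmic mean as an integral, with the convention $1/0=\infty$.

\begin{lemma}\label{lem:mean}
For $k\ge2$ and $\alpha_1,\dots,\alpha_k\ge0$,
\begin{equation}\label{integral}
\int_0^\infty\frac{\dr t}{\prod_{j=1}^k(1+\alpha_jt)}=\frac1{(k-1)L(\alpha_1,\dots,\alpha_k)} .
\end{equation}
\end{lemma}

\begin{proof}
For distinct positive $\alpha_j$, the integrand equals $\sum_jb_j\alpha_j/(1+\alpha_jt)$. It is $O(t^{-2})$, so $\sum_jb_j=0$. Its integral over $(0,T)$ is therefore $\sum_jb_j\log(\alpha_j+1/T)$, which tends to the sum in \eqref{LM}. The general case follows because the left-hand side of \eqref{integral} is a continuous map $[0,\infty)^k\to(0,\infty]$. Indeed, dominated convergence applies where at least two $\alpha_j$ are positive, and elsewhere the integral is infinite and Fatou's lemma applies.
\end{proof}

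Let $d(x):=\operatorname{dist}(x,\Omega)$. By convexity, $d\in C^1(\Oe)$, and $\nabla d(x)$ is the unit vector pointing to $x$ from the nearest point of $\overline\Omega$. We write $\partial_dv:=\langle\nabla v,\nabla d\rangle$.

\begin{lemma}\label{lem:trace}
For all $v\in H^1(\Oe)$,
\[
\beta\int_{\partial\Omega}v^2\,\dr S\le\int_{\Oe}(\partial_dv)^2\,\dr x .
\]
\end{lemma}

\begin{proof}
By density we may assume that $v\in C_c^1(\R^n)$. For $s\in\partial\Omega$ and $t>0$, put $\Psi(s,t):=s+tN(s)$. As $\Omega$ lies on one side of its tangent plane at $s$, the unique point of $\overline\Omega$ nearest to $\Psi(s,t)$ is $s$. Hence $\Psi$ is an injective map into $\Oe$, and $\nabla d(\Psi(s,t))=N(s)$. It is locally Lipschitz. Its differential stretches the $j$th principal direction by $1+t\kappa_j(s)$ and sends $\partial_t$ to $N(s)$, so its Jacobian is $\zeta(s,t):=\prod_j(1+t\kappa_j(s))$.

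For almost every $s$, Lemma \ref{lem:mean} gives $\beta\le\bigl(\int_0^\infty\zeta^{-1}\dr t\bigr)^{-1}$. So, by the Cauchy--Schwarz inequality (or trivially, if $\beta=0$),
\[
\beta\,v(s)^2=\beta\left(\int_0^\infty(\partial_dv)\circ\Psi\,\dr t\right)^2\le\int_0^\infty\bigl((\partial_dv)\circ\Psi\bigr)^2\,\zeta\,\dr t .
\]
Integrate over $\partial\Omega$. By the area formula for injective locally Lipschitz maps, the right-hand side becomes the integral of $(\partial_dv)^2$ over the image of $\Psi$, which is contained in $\Oe$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u\not\equiv0$ solve \eqref{ES}, and for $\eps>0$ set
\[
v_\eps:=\operatorname{sgn}(u)\,(|u|-\eps)_+ .
\]
Since $u\to0$ at infinity, $v_\eps$ has bounded support. By the chain rule, $v_\eps\in H^1(\Oe)$ and $\nabla v_\eps=\mathbf 1_{\{|u|>\eps\}}\nabla u$. Using $v_\eps$ in Lemma \ref{lem:trace} and in \eqref{weak}, we get
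\[
\beta\int_{\partial\Omega}v_\eps^2\,\dr S\le\int_{\{|u|>\eps\}}(\partial_du)^2\,\dr x\le\int_{\{|u|>\eps\}}|\nabla u|^2\,\dr x=\sigma\int_{\partial\Omega}uv_\eps\,\dr S .
\]
Let $\eps\searrow0$. As $|v_\eps-u|\le\eps$, and $\nabla u=0$ almost everywhere on $\{u=0\}$, we arrive at
\begin{equation}\label{chain}
\beta\int_{\partial\Omega}u^2\,\dr S\le\int_{\Oe}(\partial_du)^2\,\dr x\le\int_{\Oe}|\nabla u|^2\,\dr x=\sigma\int_{\partial\Omega}u^2\,\dr S .
\end{equation}
The third integral is positive because $u$ is not constant. Thus $\int_{\partial\Omega}u^2\,\dr S>0$, and $\sigma\ge\beta$.
\end{proof}

\section{The equality case and consequences}\label{sec:further}

\subsection{Characterisation of balls}

As in Jin's rigidity argument for capacity \cite[\S4]{Jin}, equality forces $u$ to be a function of $d$. Jin then applies Alexandrov's soap bubble theorem to a smooth boundary. We use instead the familiar fact that level sets of a potential become round at infinity (see \cite{Sal} for a related application), which requires no boundary regularity.

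\begin{proof}[Proof of Theorem \ref{thm:equality}]
For a ball of radius $\rho$ centred at the origin, \eqref{integral} gives $\beta=(n-2)/\rho$. This is an eigenvalue, with eigenfunction $|x|^{2-n}$, so $\sigma_1(\Oe)=\beta$ by Theorem \ref{thm:main}.

Conversely, let $u\not\equiv0$ solve \eqref{ES} with $\sigma=\beta$, and assume that $0\in\Omega$. By \eqref{chain}, the continuous fields $\nabla u$ and $\nabla d$ are parallel throughout $\Oe$. For $t>0$, the set $\{d=t\}$ is a $C^1$ hypersurface, and it is connected since it bounds a convex body. Hence $u=f(d)$ for some function $f$.

Changing the sign of $u$ if needed, we find $t_0>0$ with $f(t_0)>0$. For a small $\delta>0$ we have $u\ge\delta|x|^{2-n}$ on $\{d=t_0\}$, and then on $\{d\ge t_0\}$ by the maximum principle. The Kelvin transform $u^*(y):=|y|^{2-n}u(y/|y|^2)$ is harmonic and bounded in a punctured neighbourhood of the origin. It therefore extends harmonically to the origin \cite[Chapters 2 and 4]{ABR}, and $c:=u^*(0)\ge\delta$. With $x_0:=\nabla u^*(0)/((n-2)c)$, Taylor's formula gives, as $|x|\to\infty$,
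\[
u(x)=c|x|^{2-n}\left(1+(n-2)\frac{\langle x_0,x\rangle}{|x|^2}+O(|x|^{-2})\right)=c|x-x_0|^{2-n}\bigl(1+O(|x|^{-2})\bigr).
\]
Given a unit vector $\theta$, let $s$ maximise $\langle\,\cdot\,,\theta\rangle$ over $\overline\Omega$. Then $d(s+t\theta)=t$, so, as $t\to\infty$,
\[
\bigl(c/f(t)\bigr)^{1/(n-2)}-t=|s+t\theta-x_0|-t+O(1/t)=\langle s-x_0,\theta\rangle+O(1/t).
\]
The left-hand side does not involve $\theta$. Thus the support function of $\Omega-x_0$ is constant, and $\Omega$ is a ball centred at $x_0$.
\end{proof}

\begin{remark}\label{rem:nonsmooth}
Theorems \ref{thm:main} and \ref{thm:equality} hold for every bounded convex domain. The $C^{1,1}$ assumption was used only to define the curvatures and to apply the area formula, and two classical results replace it.

The first is Aleksandrov's differentiability theorem (see \cite{ACH}). A convex function is differentiable almost everywhere, and its gradient is differentiable almost everywhere relative to its domain, with a symmetric nonnegative derivative. In graph charts, this defines $N$ and the $\kappa_j$ on a Borel set $\Gamma\subset\partial\Omega$ of full measure.

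The second is the change of variables formula \cite[263D]{Fre}. It holds for every injective map from a measurable subset of $\R^n$ to $\R^n$ which is differentiable, relative to that subset, at each of its points.

Split $\Gamma$ into finitely many Borel pieces $\Gamma_i$, each lying in one chart, and apply this formula to $\Psi$ on each $\Gamma_i\times(0,\infty)$. The images are disjoint subsets of $\Oe$, so Lemma \ref{lem:trace} follows as before. The remaining arguments are unchanged.
\end{remark}

\subsection{Geometric mean and prolate spheroids}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
Let $G:=(\kappa_1\cdots\kappa_{n-1})^{1/(n-1)}$. The arithmetic--geometric mean inequality, applied to each coefficient in $t$, gives $\prod_j(1+t\kappa_j)\ge(1+tG)^{n-1}$, as in \cite{Jin}. By \eqref{integral}, we recover Pittenger's inequality $L\ge G$. Hence $\sigma_1(\Oe)\ge\beta\ge(n-2)\inf G$. If the two ends agree, then $\Omega$ is a ball by Theorem \ref{thm:equality}. For a ball of radius $\rho$, all three quantities equal $(n-2)/\rho$.
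\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unbounded}]
As in \cite{BGGLP}, we use thin spheroids. For $0<a<1$, let
\[
\Omega_a:=\bigl\{x\in\R^n:\ a^{-2}(x_1^2+\dots+x_{n-1}^2)+x_n^2<1\bigr\}.
\]
Its principal curvatures are $aD^{-3/2}$ and, with multiplicity $n-2$, $a^{-1}D^{-1/2}$, where $D:=1-(1-a^2)x_n^2\le1$. Thus $\zeta\ge(1+at)(1+t/a)$, and Theorem \ref{thm:main} and \eqref{integral} yield
\[
\sigma_1(\Oe_a)\ge\left(\int_0^\infty\frac{\dr t}{(1+at)(1+t/a)}\right)^{-1}=\frac{1-a^2}{2a\log(1/a)} .
\]
The dilate $a^{-(n-1)/n}\Omega_a$ has the volume of the unit ball. By scaling, its first exterior eigenvalue is at least $(1-a^2)/\bigl(2a^{1/n}\log(1/a)\bigr)$, which tends to infinity as $a\searrow0$. Any other volume is reached by a fixed dilation.
\end{proof}

\end{document}
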